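# Sharp decay laws for zero modes of massless Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saitō and Umeda proved that zero modes of $-i\alpha\cdot\nabla+Q$ on $\mathbb R^3$ are $O(|x|^{-2})$ if $|Q|\le C\langle x\rangle^{-\rho}$ with $\rho>1$. We find the optimal decay law for potentials up to Coulomb size, in every dimension. It gives necessary and sufficient conditions on a radial majorant for the rate $|x|^{1-n}$ and for the absence of zero resonances. We also prove the rate $|x|^{1-n}$ for singular potentials with electrostatic part in $L^{n,2}$ and matrix part in $L^{n,1}$, and show that both Lorentz exponents are optimal. Finally, we construct Hermitian potentials with $\limsup|x||Q|\le\frac12$ whose zero modes decay faster than every power. Hence the constant $\frac12$ in strong unique continuation for the Dirac operator is optimal in all dimensions, even for Hermitian potentials.

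## 1. Introduction

Let $n\ge2$, and let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian unitary matrices. The matrix $\beta$ is used only in examples. Put
$$D=-i\alpha\cdot\nabla,\qquad \kappa=\tfrac{n-1}2,\qquad r=|x|,\qquad \omega=x/r\in\mathbb S=\mathbb S^{n-1}.$$
We write potentials as
$$Q=V+W,\qquad V\text{ real scalar},\quad W\text{ an arbitrary complex matrix},$$
and $|Q|$ is the operator norm.

A *solution* is an $f\in L^2_{\rm loc}$ with $(D+Q)f=0$ in the sense of distributions. A *zero mode* is a nonzero solution in $H^1(\mathbb R^n)$. A *resonance in* $L^{2,-s}$ is a solution with $\langle x\rangle^{-s}f\in L^2$ and $f\notin L^2$.

### Previous results

Let $n=3$ and let $Q$ be Hermitian with $|Q|\le C\langle x\rangle^{-\rho}$, $\rho>1$. Saitō and Umeda [SU1] proved that zero modes are continuous and $O(|x|^{-2})$. They excluded resonances for $\rho>3/2$ and $s\le\min\{3/2,\rho-1\}$. In [SU2] they found the limit of $r^2f(r\omega)$. Aiba [Ai], improving work of Zhong and Gao, excluded resonances in $L^{2,-3/2}$ for all $\rho>1$. Gesztesy and Nichols [GN] excluded resonances for all $n\ge3$ under short-range power decay.

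At the critical scale the following is known.

- For $n=3$ and $Q=O(|x|^{-1})$, Balinsky, Evans and Saitō [BES] proved weighted integral bounds for zero modes, such as $\int_{r>1}(r^2|f|)^kr^{-6}dx<\infty$ for $1\le k<10/3$.
- For magnetic potentials in $L^3(\mathbb R^3)$, Frank and Loss [FL] proved that a solution in one $L^p$, $3/2<p<\infty$, lies in all of them. Their proof applies to any $Q\in L^3$, but gives no pointwise bound.
- Borrelli and Frank [BF] obtained the rate $|x|^{1-n}$ for critical nonlinear Dirac equations.
- Kalf, Ōkaji and Yamada [KOY] excluded zero modes under the global condition $\sup|x||Q|<\kappa$.
- De Carli and Ōkaji [DO] and Kalf and Yamada [KY] proved strong unique continuation for $|Df|\le C|f|/|x|$ with $C<\frac12$. Cassano [Ca] gave the version at infinity. He also showed that $\frac12$ is optimal for $n=2$, using non-Hermitian potentials, and asked what happens for Hermitian ones.

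### New results

Let $a,b:[1,\infty)\to[0,\infty)$ be measurable with $\sup(a+b)<\kappa$, and assume
$$|V(x)|\le \frac{a(r)}r,\qquad |W(x)|\le \frac{b(r)}r\qquad(r>1).\tag{1}$$
By dilation, any other radius can replace $1$. No symmetry or smoothness of $Q$ is assumed. Define
$$\lambda=\sqrt{(\kappa-b)^2-a^2},\qquad E(r)=\exp\int_1^r\lambda(s)\frac{ds}s,\qquad M_f(r)=\|f(r\,\cdot)\|_{L^2(\mathbb S)}.$$
Call $(a,b)$ *regular* if $a\equiv0$, or if $a,b\in C^1$ and $a',b'\in L^1$. Monotone $C^1$ pairs are regular.

**Theorem 1.** *Assume (1).*

*(a) Every solution on $\{r>1\}$ satisfies exactly one of the following for all large $r$, with constants $C,c>0$:*
$$\text{(D)}\quad |f(x)|\le C\,r^{-\kappa}E(r)^{-1},\qquad\qquad \text{(G)}\quad M_f(r)\ge c\,r^{-\kappa}E(r).$$
*In particular, every zero mode satisfies (D).*

*(b) If $(a,b)$ is regular, both rates are attained. There are bounded Hermitian $Q_\pm$ satisfying (1), scalar if $b\equiv0$, with solutions $f_\pm$ on $\mathbb R^n$ such that $|f_\pm|\asymp r^{-\kappa}E(r)^{\pm1}$ at infinity.*

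*(c) Suppose that $\limsup_{r\to\infty}(a+b)<\frac12$ and*
$$\int_1^\infty\big(a(r)^2+b(r)\big)\frac{dr}r<\infty.\tag{2}$$
*If $f$ satisfies (D) and is not identically zero near infinity, there is an integer $k\ge0$ such that $|f(x)|\le Cr^{1-n-k}$ and $M_f(r)\ge c\,r^{1-n-k}$ for large $r$.*

**Corollary 2.** *Let $(a,b)$ be regular, and let $\mathcal Q$ be the class of bounded Hermitian potentials satisfying (1).*

*(a) Let $n\ge3$ and $a,b\to0$. All zero modes of all $Q\in\mathcal Q$ are $O(|x|^{1-n})$ if and only if (2) holds.*

*(b) Let $s\ge\frac12$. No $Q\in\mathcal Q$ has a resonance in $L^{2,-s}$ if and only if*
$$\int_1^\infty E^{-2}\,dr<\infty\quad\text{and}\quad\int_1^\infty r^{-2s}E^2\,dr=\infty.$$

For example, take $n=3$. A bound $r^{-1}(\log r)^{-\gamma}$ at infinity guarantees the Saitō–Umeda rate for Hermitian potentials exactly when $\gamma>1$. For electrostatic potentials it does so exactly when $\gamma>\frac12$. For constant $a,b$ the optimal rate is
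$$|x|^{-1-\sqrt{(1-b)^2-a^2}},$$
and the condition in (b) becomes $\lambda>\frac12$ and $s\le\lambda+\frac12$.

The next theorem needs no pointwise bound on $Q$. For $n\ge3$ and $s\in\{1,2\}$ put
$$[g]_s=\sup_x\int\frac{|g(y)|}{|x-y|^{n-s}}\,dy.$$
Let $\mathcal K_s$ be the Kato class of functions $g$ such that
$$\lim_{\delta\to0}\sup_x\int_{|x-y|<\delta}\frac{|g(y)|}{|x-y|^{n-s}}\,dy=0,\qquad \lim_{R\to\infty}[g1_{\{r>R\}}]_s=0.$$
It contains the Lorentz space $L^{n/s,1}$, because $|x|^{s-n}\in L^{n/(n-s),\infty}$ and the $L^{n/s,1}$ norm is absolutely continuous.

**Theorem 3.** *Let $n\ge3$.*

*(a) Assume $|Q|^2\in\mathcal K_2$ and $|W|\in\mathcal K_1$. This holds in particular if*
$$V\in L^{n,2},\qquad W\in L^{n,1}.$$
*Let $f$ be a solution on $\mathbb R^n$ with*
$$\liminf_{R\to\infty}R^{-n}\int_{R<r<4R}|f|^2\,dx=0,$$
*for instance $f\in L^{2,-n/2}$. Then $f\in H^1$, $|f|$ is continuous,*
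$$|f(x)|\le C\langle x\rangle^{1-n},$$
*and $\lim_{|x|\to\infty}|x|^{n-1}|f(x)|$ exists. If $V=0$, then $f$ is continuous and $|x|^{n-1}(\alpha\cdot\omega)f(x)$ converges as $|x|\to\infty$.*

*(b) Both Lorentz exponents are optimal. There are a bounded real $V\in\bigcap_{q>2}L^{n,q}$ and a bounded Hermitian $W\in\bigcap_{q>1}L^{n,q}$ such that $D+V$ and $D+W$ each have a zero mode with $|x|^{n-1}|f(x)|\to\infty$. For the standard Dirac operator on $\mathbb R^3$, one can take $W=-\alpha\cdot A$ with $A$ real.*

Since $\langle x\rangle^{-\rho}\in L^{3,1}$ for $\rho>1$, the case $n=3$, $V=0$ contains both main theorems of [SU1].

**Theorem 4.** *For every $n\ge2$ and $\varepsilon>0$ there is a smooth Hermitian $Q$ on $\mathbb R^n$ with*
$$|Q(x)|\le\frac{\frac12+\varepsilon}{|x|}\quad(|x|\ge1),\qquad \limsup_{|x|\to\infty}|x||Q(x)|\le\tfrac12,$$
*which has a smooth, nowhere vanishing zero mode that is $O(|x|^{-m})$ for every $m$.*

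*Likewise, on the unit ball there is a Hermitian potential bounded by $(\frac12+\varepsilon)/|x|$ with a nonzero $H^1$ solution vanishing to infinite order at $0$.*

So the constant $\frac12$ of [DO, KY] is optimal in every dimension. This also answers Cassano's question for potentials of Coulomb size.

### Ideas taken from earlier work

The spectral gaps of the spin-orbit operator are used in [DO, KY], and indefinite Lyapunov functions are classical for ordinary differential equations. Identity (5) below is a form of Schmincke's trick [Sc]. Inversion is used in [BES, BF]. Bochner-type identities for zero modes are used in [FL], following Hijazi. Switching between homogeneous solutions follows [AB, Ca]. Recovering a Hermitian potential from a divergence-free current is an idea of Loss and Yau [LY].

## 2. Preliminaries

Put
$$J=i\alpha\cdot\omega,\qquad K=\kappa-\sum_{j<l}\alpha_j\alpha_l(x_j\partial_l-x_l\partial_j).$$
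Then $J^*=-J$ and $J^2=-1$. We use the standard identities
$$rJD=r\partial_r+\kappa-K,\qquad KJ=-JK,\qquad (K-\kappa)(K-\kappa+n-2)=-\Delta_{\mathbb S}.$$
The operator $K$ is self-adjoint in $L^2(\mathbb S)$. It preserves the spherical harmonics of each degree and equals $\kappa$ on constants. Its spectrum therefore lies in $\{\pm(\kappa+k):k=0,1,\dots\}$.

With $t=\log r$ and $f=r^{-\kappa}u(t,\omega)$, the equation $(D+Q)f=0$ becomes
$$\dot u=Ku-rJQu.\tag{3}$$
Replacing $u(t)$ by $Ju(-t)$ gives the Kelvin transform. With $x^*=x/|x|^2$, the functions
$$\tilde f(x)=r^{1-n}Jf(x^*),\qquad \tilde Q(x)=r^{-2}JQ(x^*)J\tag{4}$$
satisfy $(D+\tilde Q)\tilde f=0$ away from $0$. This transformation preserves real scalar potentials and Hermitian potentials.

We also use standard interior regularity. Suppose $Q$ and $h$ are bounded on a unit ball $B$, and $f\in L^2(B)$ solves $(D+Q)f=h$. Then $f\in W^{1,p}_{\rm loc}(B)$ for all $p<\infty$, and
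$$\sup_{\frac12B}|f|\le C\big(\|f\|_{L^2(B)}+\|h\|_\infty\big),$$
where $C$ depends on the bound for $Q$.

## 3. Proofs of Theorem 1 and Corollary 2

In this section $a,b$ are evaluated at $r=e^t$, and $\|\cdot\|$ is the norm of $L^2(\mathbb S)$.

**Lemma 5.** *Assume (1), and let $u$ correspond to a solution on $\{r>1\}$. Suppose that $K$ has no spectrum in $(\mu-d,\mu+d)$, where $d>0$, and that $a+b\le d$ for $t\ge t_0>0$. Put*
$$\ell=\sqrt{(d-b)^2-a^2},\qquad \Sigma=\operatorname{sgn}(K-\mu),\qquad F(t)=\langle u(t),\Sigma u(t)\rangle_{L^2(\mathbb S)}.$$

*(i) If $F(t_1)>0$ for some $t_1\ge t_0$, then $\|u(t)\|\ge c\exp\int_{t_0}^t(\mu+\ell)$ for $t\ge t_1$.*

*(ii) If $F\le0$ and $a+b\le d-\delta$ on $[t_0,\infty)$ for some $\delta>0$, then $|u(t,\omega)|\le C\exp\int_{t_0}^t(\mu-\ell)$ for $t\ge t_0+1$.*

*Proof.* Since $u\in H^1_{\rm loc}$, the function $F$ is locally absolutely continuous and $\frac12\dot F=\operatorname{Re}\langle\Sigma u,\dot u\rangle$. For real $\nu$, write (3) as
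$$\dot u=(\mu+\nu)u+(K-\mu)u-(\nu+rVJ)u-rJWu.$$
Since $V$ is real and $J$ is skew-adjoint and unitary, we have pointwise
$$|(\nu+rVJ)u|^2=(\nu^2+r^2V^2)|u|^2.\tag{5}$$
Moreover, $\Sigma$ is unitary and $\Sigma(K-\mu)\ge d$. Thus, for almost every $t\ge t_0$ and all real $\nu$,
$$\tfrac12\dot F\ge(\mu+\nu)F+\Big(d-b-\sqrt{\nu^2+a^2}\Big)\|u\|^2.\tag{6}$$
Taking $\nu=\pm\ell(t)$ shows that both functions
$$F(t)\exp\Big(-2\int_{t_0}^t(\mu\pm\ell)\Big)$$
are nondecreasing. The plus sign, together with $\|u\|^2\ge F$, gives (i).

In case (ii), the minus sign gives $|F(t)|\le|F(t_0)|\exp\big(2\int_{t_0}^t(\mu-\ell)\big)$. Now take $\nu=0$ in (6), multiply by $e^{-2\mu t}$ and integrate. Since $F\le0$,
$$2\delta\int_t^\infty e^{-2\mu s}\|u(s)\|^2ds\le e^{-2\mu t}|F(t)|\le C\exp\Big(-2\int_{t_0}^t\ell\Big).$$
Because $r|Q|$ is bounded, rescaled interior regularity gives
$$|u(t,\omega)|^2\le C\int_{t-1}^{t+1}\|u(s)\|^2ds$$
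with $C$ independent of $t$. As $\ell$ is bounded, (ii) follows. ∎

**Proof of Theorem 1(a).** Apply Lemma 5 with $\mu=0$ and $d=\kappa$. The alternatives exclude each other because $\inf\lambda>0$. A function satisfying (G) is not in $L^2$. ∎

**Proof of Theorem 1(c).** In Lemma 5 we have
$$d-\ell=\frac{a^2+b(2d-b)}{d+\ell}\asymp a^2+b.\tag{7}$$
So under (2) we may replace $\ell$ by $d$ in both conclusions.

Choose $t_0$ with $\sup_{t\ge t_0}(a+b)<\frac12$. Apply the lemma with $d=\frac12$ and $\mu_k=-\kappa-k-\frac12$, $k\ge0$, and call the resulting functions $F_k$. For fixed $t$ we have $F_k(t)\to\|u(t)\|^2$ as $k\to\infty$. Since $u\not\equiv0$ on $[t_0,\infty)$, there is a least $k$ such that $F_k$ is positive somewhere on that interval.

Part (i) gives $\|u(t)\|\ge ce^{-(\kappa+k)t}$. The bound $|u|\le Ce^{-(\kappa+k)t}$ follows from part (ii) for $F_{k-1}$ if $k\ge1$, and from (D) and (7) if $k=0$. ∎

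If we only assume $|x||Q|\le\frac12$ near infinity, the same argument still gives $M_f(r)\ge cr^{-m}$ for some $m$, unless $f$ vanishes near infinity. This recovers the unique continuation theorem that Theorem 4 shows to be optimal.

**Proof of Theorem 1(b).** For $r>1$ take
$$Q=\frac{a-bJ\beta}{r}.$$
The matrix $J\beta$ is Hermitian and unitary, so $Q$ is Hermitian and (1) holds.

Fix a unit vector $\xi$ with $\beta\xi=\xi$. Let $u=p(t)\xi+q(t)J\xi$ with $p,q$ real. Then $|u|^2=p^2+q^2$ and $Ku=\kappa\beta u$, so (3) becomes
$$\frac d{dt}\binom pq=\begin{pmatrix}\kappa-b&a\\-a&-(\kappa-b)\end{pmatrix}\binom pq.$$
The eigenvalues of this matrix are $\pm\lambda$.

There are real solutions with $|(p,q)|\asymp E^{\pm1}$. If $a\equiv0$, this is immediate because the system is diagonal. Otherwise we use Levinson's theorem [CL, Ch. 3, Thm. 8.1]: if a $C^1$ coefficient matrix has integrable derivative and its limit has distinct real eigenvalues, then each eigenvalue branch $\lambda_j(t)$ has a solution asymptotic to $\exp(\int^t\lambda_j)$ times an eigenvector of the limit.

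It remains to extend these solutions to the unit ball. Let $\varphi\not\equiv0$ be a smooth real radial solution of $-\Delta\varphi=\varphi$ on $\mathbb R^n$, and put
$$f_0=(1-D)(\varphi\xi)=\varphi\xi+\varphi'J\xi.$$
Then $f_0(\tau x)$ solves $(D+\tau)f=0$ for every $\tau>0$. The Bessel-type function $\varphi$ has infinitely many zeros, all simple. Between consecutive zeros, $\varphi'/\varphi$ takes every real value. Hence some real multiple of some $(\varphi(\tau),\varphi'(\tau))$ equals $(p(0),q(0))$.

On $\{r\le1\}$ set $Q=\tau$ and use that multiple of $f_0(\tau x)$. The glued function is continuous across $r=1$, so it is a solution on $\mathbb R^n$. ∎

**Proof of Corollary 2.** (a) By (7) with $d=\kappa$, the function $r^\kappa/E(r)$ is bounded if (2) holds and tends to infinity otherwise. In the first case, use (D). In the second, $f_-$ is a counterexample. It is a zero mode because $\lambda\to\kappa\ge1$ and $Q_-$ is bounded.

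(b) The second condition rules out (G) for $f\in L^{2,-s}$. The first condition and (D) then give $f\in L^2$. If the first condition fails, then $f_-\in L^{2,-1/2}\setminus L^2$. If the second fails, then $f_+\in L^{2,-s}\setminus L^2$. ∎

## 4. Proof of Theorem 3(a)

Let $\dot H^1\subset L^{2n/(n-2)}$ be the completion of $C_c^\infty$ in the norm $\|\nabla g\|_2$. Then $D:\dot H^1\to L^2$ is unitary.

### 4.1. A mean value formula

For $g\in H^1_{\rm loc}$ we have, in the sense of distributions,
$$\tfrac12\Delta|g|^2=|\nabla g|^2-|Dg|^2+\operatorname{div}X,\qquad X_j=\operatorname{Re}\langle g,i\alpha_jDg\rangle.$$
For smooth $g$ this follows from $\operatorname{div}X=|Dg|^2+\operatorname{Re}\langle g,\Delta g\rangle$. The general case follows by approximation.

Suppose that $(D+V+W)g=h$. Since $\operatorname{Re}\langle g,i\alpha_jg\rangle=0$, the electrostatic potential drops out of $X$:
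$$|X|\le|W||g|^2+|h||g|.\tag{8}$$
This cancellation is the reason that only a condition on $V^2$ is needed.

Let $G_\rho$ be the radial function supported in $\overline{B_\rho}$ with $-\Delta G_\rho=\delta_0-|B_\rho|^{-1}1_{B_\rho}$. It satisfies $0\le G_\rho\le C|x|^{2-n}$ and $|\nabla G_\rho|\le C|x|^{1-n}$, uniformly in $\rho$. Write $\operatorname{Av}_\rho$ for averaging over balls of radius $\rho$. Convolving the identity above with $G_\rho$ gives, almost everywhere,
$$|g|^2=\operatorname{Av}_\rho|g|^2+2G_\rho*\big(|Dg|^2-|\nabla g|^2\big)-2\sum_j\partial_jG_\rho*X_j.\tag{9}$$

### 4.2. Small potentials

Call a potential $P=V+W$ *small* if $|P|^2\in\mathcal K_2$, $|W|\in\mathcal K_1$ and
$$[|P|^2]_2+[|W|]_1\le\varepsilon_0.$$
We choose $\varepsilon_0=\varepsilon_0(n)$ so that the following two facts hold.

First, Schur's test for $|P|(-\Delta)^{-1}|P|$, with test function $|P|$, gives $\|Pg\|_2^2\le C[|P|^2]_2\|\nabla g\|_2^2$. So for small $\varepsilon_0$, both $D+P$ and $D+P^*$ are isomorphisms $\dot H^1\to L^2$, with inverses of norm at most $2$.

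Second, let $g\in H^1_{\rm loc}$ solve $(D+P)g=h$, and fix $\rho$. For small $\varepsilon_0$, (8) and (9) give, for almost every $x$,
$$|g(x)|^2\le\operatorname{Av}_\rho|g|^2(x)+2^{-n-1}m^2+C\big([|h_x|^2]_2+m[|h_x|]_1\big).\tag{10}$$
Here $m=\|g\|_{L^\infty(B(x,\rho))}$ and $h_x=h1_{B(x,\rho)}$.

**Lemma 6.** *Let $P$ be small.*

*(i) If $h$ is bounded and supported in a ball of radius $R$, then $\|(D+P)^{-1}h\|_\infty\le CR\|h\|_\infty$.*

*(ii) If $f\in L^2(B)$ solves $(D+P)f=0$ in a ball $B$ of radius $R$, then $f\in H^1_{\rm loc}(B)$ and*
$$\|f\|^2_{L^\infty(\frac14B)}\le CR^{-n}\int_B|f|^2.$$

*(iii) In (ii), $|f|$ is continuous in $B$. If $V=0$, then $f$ is continuous in $B$.*

*The constants depend only on $n$.*

*Proof.* The truncations $P_k=P1_{\{|P|\le k\}}$ are small. For $h\in L^2$, the functions $g_k=(D+P_k)^{-1}h$ converge in $\dot H^1$ to $g=(D+P)^{-1}h$, because
$$(D+P_k)(g_k-g)=(P-P_k)g\to0\quad\text{in }L^2.$$

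(i) Each $g_k$ is bounded, by interior regularity on unit balls. Letting $\rho\to\infty$ in (10) gives
$$\|g_k\|_\infty^2\le\tfrac12\|g_k\|_\infty^2+C\big(R^2\|h\|_\infty^2+R\|h\|_\infty\|g_k\|_\infty\big).$$
Hence $\|g_k\|_\infty\le CR\|h\|_\infty$. Now let $k\to\infty$.

(ii) We may replace $P$ by $P1_B$. For $\chi\in C_c^\infty(B)$ we have
$$(D+P)(\chi f)=h:=-i(\alpha\cdot\nabla\chi)f\in L^2.$$
Put $g=(D+P)^{-1}h$. Then $Dg\in L^2$ has compact support, so $g\in L^2$ by the Hardy–Littlewood–Sobolev inequality. The function $\chi f-g\in L^2$ is orthogonal to $(D+P^*)C_c^\infty$, which is dense in $L^2$. Thus $\chi f=g$, and $f\in H^1_{\rm loc}(B)$.

Take $\chi=1$ on $\frac12B$. There $h=0$ and $g_k$ is locally bounded. Let $y_j$ be the supremum of $|g_k|^2$ on the concentric ball of radius $R(\frac38-2^{-j-3})$, $j\ge0$. The sequence $(y_j)$ is bounded, and (10) with $\rho=2^{-j-4}R$ gives
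$$y_j\le C2^{nj}R^{-n}\int_{\frac12B}|g_k|^2+2^{-n-1}y_{j+1}.$$
Iteration yields $y_0\le CR^{-n}\int_{\frac12B}|g_k|^2$. Let $k\to\infty$.

(iii) By (ii) on smaller balls, $f$ is locally bounded. For $g=\chi f$ with any $\chi\in C_c^\infty(B)$, it follows that $|Dg|^2\in\mathcal K_2$. By (8), also $|X|\in\mathcal K_1$. The corresponding terms of (9) therefore tend to zero uniformly as $\rho\to0$.

For the remaining term, write $\nabla g=T(Dg)$, where $T=\nabla D^{-1}$ is a matrix of second-order Riesz transforms. By Stein's theorem [St], $T$ is bounded on $L^2(|x-y|^{-\gamma}dy)$ for $0\le\gamma<n$. The bound is independent of $x$ by translation invariance.

Split $Dg$ into its parts inside and outside $B(x,\sqrt\rho)$. For the first part use $\gamma=n-2$. For the second use $\gamma=n-1$, together with $|x-y|^{2-n}\le\rho|x-y|^{1-n}$ on $B(x,\rho)$. This gives
$$\int_{B(x,\rho)}\frac{|\nabla g(y)|^2}{|x-y|^{n-2}}dy\le C\int_{B(x,\sqrt\rho)}\frac{|Dg(y)|^2}{|x-y|^{n-2}}dy+C\sqrt\rho\,[|Dg|^2]_2,$$
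which tends to zero uniformly in $x$. So the continuous functions $\operatorname{Av}_\rho|g|^2$ converge to $|g|^2$ in $L^\infty$.

If $V=0$, then $|Dg|\in\mathcal K_1$. Hence $g-\operatorname{Av}_\rho g=(DG_\rho)*Dg$ tends to zero uniformly, and $g$ is continuous. ∎

### 4.3. Behaviour at infinity

The restriction of $Q$ to any sufficiently small ball is small. By Lemma 6, $f\in H^1_{\rm loc}$ and $|f|$ is continuous. If $V=0$, then $f$ is continuous.

Fix $R_0$ so that $P=Q1_{\{r>R_0\}}$ is small. By the hypothesis on $f$ and Lemma 6(ii), there are radii $R_j\to\infty$, with $R_j>2R_0$ for $j\ge1$, such that
$$\eta_j:=\sup_{2R_j\le r\le3R_j}|f|\to0.$$
Let $\chi$ be smooth, equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. For $j\ge0$ put $\chi_j=\chi(\cdot/R_j)$ and $h_j=-i(\alpha\cdot\nabla\chi_j)f$. Then
$$(\chi_j-\chi_0)f=(D+P)^{-1}h_j-(D+P)^{-1}h_0.$$
By Lemma 6(i), the first term on the right is bounded by $C\eta_j$. Letting $j\to\infty$ gives $(1-\chi_0)f=-(D+P)^{-1}h_0$. Hence $f\in\dot H^1$.

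By Hardy's inequality, the Kelvin transform (4) satisfies
$$\int_{r<1}|\tilde f|^2dx=\int_{r>1}\frac{|f|^2}{r^2}dx<\infty.$$

Next we check that $\tilde Q$ is small near $0$. For $0\le g\in\mathcal K_s$ put $\tilde g(y)=|y|^{-2s}g(y^*)$. For $x\ne0$, the substitution $z=y^*$ gives
$$\int_{|y|<\delta}\frac{\tilde g(y)\,dy}{|x-y|^{n-s}}=\int_{|z|>1/\delta}g(z)\Big(\frac{|x^*|}{|z||x^*-z|}\Big)^{n-s}dz\le2^n[g1_{\{r>1/\delta\}}]_s,$$
because $|x^*|\le|z|+|x^*-z|$. The bound extends to $x=0$ by Fatou's lemma, and it tends to zero with $\delta$. Away from $0$, inversion is locally bi-Lipschitz, so $\tilde g1_{B_1}\in\mathcal K_s$. Applying this to $|Q|^2$ and $|W|$ shows that $\tilde Q1_{B_\delta}$ is small for small $\delta$.

The equation $(D+\tilde Q)\tilde f=0$ holds across the origin. Indeed, $\tilde Q\tilde f\in L^1(B_1)$, and cutting off a test function at radius $\rho$ produces an error at most
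$$C\rho^{-1}\int_{B_\rho}|\tilde f|\le C\rho^{n/2-1}\to0.$$

By Lemma 6, $|\tilde f|$ is continuous at $0$, and so is $\tilde f$ if $V=0$. Since $\tilde f(x^*)=|x|^{n-1}Jf(x)$, this proves the decay bound and the existence of the limits. As $n\ge3$, the bound gives $f\in L^2$, and hence $f\in H^1$. ∎

## 5. Proof of Theorem 4

### 5.1. Reduction to a divergence-free current

For a smooth spinor $f$, define the current $j(f)=(\langle f,\alpha_lf\rangle)_{l=1}^n$. Since $\operatorname{div}j(f)=2\operatorname{Re}\langle f,iDf\rangle$, the current is divergence-free exactly when $\langle f,Df\rangle$ is real.

Suppose this holds and $f$ has no zeros. Put $v=f/|f|$, and write $-Df/|f|=cv+z$ with $c$ real and $z\perp v$. Then
$$Q=c(2vv^*-1)+zv^*+vz^*$$
is smooth and Hermitian, and
$$(D+Q)f=0,\qquad |Q|=\sqrt{c^2+|z|^2}=\frac{|Df|}{|f|}.\tag{11}$$
It therefore suffices to construct a rapidly decaying $f$ without zeros, with divergence-free current and with the required bound on $r|Df|/|f|$.

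Each $\alpha_l$ interchanges the two eigenspaces of $\beta$. So if $f_1,f_2$ take values in opposite eigenspaces, then
$$j(f_1)=j(f_2)=0,\qquad j(f_1+f_2)=2\operatorname{Re}\langle f_1,\alpha f_2\rangle.$$

### 5.2. Homogeneous solutions without zeros

For $k\ge0$ choose unit vectors $\xi_k$ with $\beta\xi_k=(-1)^k\xi_k$, and put
$$v_k=\partial_n^k\big(x/|x|^n\big),\qquad \Phi_k=(\alpha\cdot v_k)\xi_k,\qquad m_k=n-1+k.$$
Then $D\Phi_k=0$ away from $0$, and $\Phi_k$ is homogeneous of degree $-m_k$. Consecutive $\Phi_k$ take values in opposite eigenspaces of $\beta$.

We claim that $|\Phi_k|=|v_k|$ never vanishes. This is clear for $k=0$. For $k\ge1$ we have $v_k=\nabla h$, where
$$h=\partial_n^{k-1}\big(x_n/|x|^n\big)=r^{1-m_k}y(\theta),\qquad\cos\theta=\omega_n.$$
Differentiating along the axis shows that $y(0)$ and $y(\pi)$ are nonzero. Since $h$ is harmonic, $y$ solves a second-order linear equation that is regular on $(0,\pi)$. Hence $y$ and $y'$ have no common zero, and
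$$|v_k|^2=r^{-2m_k}\big((m_k-1)^2y^2+y'^2\big)>0.$$

### 5.3. Passing from degree $k$ to degree $k+1$

Let $\Phi,\Psi$ be the spinors $r^{-1/2}\Phi_k$ and $r^{1/2}\Phi_{k+1}$, in either order. They are pointwise orthogonal and homogeneous of the same degree $-m_k-\frac12$. They satisfy
$$rJD\Phi=\pm\tfrac12\Phi,\qquad rJD\Psi=\mp\tfrac12\Psi.$$

The field
$$j_0=2\operatorname{Re}\langle\Phi,\alpha\Psi\rangle=j(\Phi_k+\Phi_{k+1})$$
is divergence-free and homogeneous of degree $-2m_k-1\ne1-n$. Its flux through spheres about $0$ is therefore zero. So we can solve $\Delta_{\mathbb S}w=-\omega\cdot j_0$ on $\mathbb S$. The field $Z=r^{-2m_k-1}\nabla_{\mathbb S}w$ satisfies
$$\omega\cdot Z=0,\qquad\operatorname{div}Z=-r^{-1}\omega\cdot j_0.\tag{12}$$

Put
$$\Theta=\frac{(\alpha\cdot Z)\Phi}{2|\Phi|^2}.$$
This spinor has the same homogeneity as $\Psi$ and lies in the same eigenspace of $\beta$. Also $2\operatorname{Re}\langle\Phi,\alpha\Theta\rangle=Z$.

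For a smooth function $\chi(t)$ with values in $[0,1]$, where $t=\log r$, define
$$f_\chi=\Phi+\chi\Psi+\dot\chi\,\Theta.$$
Then $|f_\chi|\ge|\Phi|>0$. Its current is $\chi j_0+\dot\chi Z$, which is divergence-free by (12). Furthermore,
$$rJDf_\chi=\pm\tfrac12(\Phi-\chi\Psi)+\dot\chi\,(\Psi+rJD\Theta)+\ddot\chi\,\Theta,$$
$$r\partial_rf_\chi=-(m_k+\tfrac12)f_\chi+\dot\chi\,\Psi+\ddot\chi\,\Theta.$$
By orthogonality, $|\Phi-\chi\Psi|=|\Phi+\chi\Psi|\le|f_\chi|+|\dot\chi||\Theta|$. By homogeneity and §5.2, $|\Psi|+|\Theta|+r|D\Theta|\le C_k|\Phi|$.

We may assume $\varepsilon\le\frac12$. If $|\dot\chi|+|\ddot\chi|$ is small enough, depending on $k$ and $\varepsilon$, then $f=f_\chi$ satisfies
$$r|Df|\le\Big(\frac12+\frac\varepsilon{k+1}\Big)|f|,\qquad r\partial_r\log|f|\le-m_k.\tag{13}$$

*Stage $k$* consists of three steps, on consecutive finite $t$-intervals of length at least $1$.

1. Take $\Phi=r^{-1/2}\Phi_k$, and let $\chi$ increase from $0$ to $1$ slowly enough for (13). This passes from $r^{-1/2}\Phi_k$ to $r^{-1/2}\Phi_k+r^{1/2}\Phi_{k+1}$.
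2. Take $\Phi=r^{1/2}\Phi_{k+1}$, and let $\chi$ decrease from $1$ to $0$ slowly enough for (13). This ends at $r^{1/2}\Phi_{k+1}$.
3. Take $f=e^{\phi(t)}\Phi_{k+1}$, where $\phi=t/2$ initially and $\dot\phi$ decreases from $\frac12$ to $-\frac12$. Here $j(f)=0$ and $r|Df|=|\dot\phi||f|$, and (13) holds. This ends at a positive multiple of $r^{-1/2}\Phi_{k+1}$.

We take $\chi$ and $\dot\phi$ constant near the endpoints, so that the pieces join smoothly.

### 5.4. Assembly

Starting at $r=1$, concatenate stages $0,1,2,\dots$, multiplying each by the appropriate positive constant. On the unit ball put
$$f=p(r)(\alpha\cdot x)\xi_0+iq(r)\xi_0.$$
Here $p>0$ and $q$ are smooth and real, with $p=q=1$ near $r=0$, and with $p=r^{-n-1/2}$, $q=0$ near $r=1$. This joins stage $0$ smoothly. On the ball, $|f|^2=r^2p^2+q^2>0$, and
$$\langle f,Df\rangle=rpq'-q(rp'+np)$$
is real.

Now (11) and the first inequality in (13) give a potential $Q$ with the stated bounds. Since $m_k\to\infty$, the second inequality shows that $f$ decays faster than every power. As $Q$ is bounded, $f\in H^1$.

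For the statement at the origin, apply (4). Both $\tilde f$ and $\tilde Q\tilde f$ are $O(r^m)$ at $0$ for every $m$. So the equation holds across $0$, and $\tilde f\in H^1(B_1)$. ∎

## 6. Proof of Theorem 3(b)

The function $\langle x\rangle^{-1}(\log(2+r))^{-\gamma}$ belongs to $L^{n,q}$ when $\gamma q>1$. Apply Theorem 1(b) to the two pairs
$$(a,b)=\big(\tfrac12(1+\log r)^{-1/2},\,0\big)\qquad\text{and}\qquad(a,b)=\big(0,\,\tfrac12(1+\log r)^{-1}\big).$$
In both cases (2) fails. As in the proof of Corollary 2(a), $f_-$ is a zero mode with $r^{n-1}|f_-|\to\infty$. The two potentials $Q_-$ are the required $V$ and $W$.

For the magnetic example it suffices to treat $D=-i\sigma\cdot\nabla$ acting on $\mathbb C^2$-valued functions. For such spinors, $|j(\psi)|=|\psi|^2$ and $(\sigma\cdot j(\psi))\psi=|\psi|^2\psi$.

The Loss–Yau spinor [LY]
$$\psi_0=(1+r^2)^{-3/2}(1+i\sigma\cdot x)\binom10$$
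satisfies $D\psi_0=3(1+r^2)^{-1}\psi_0$. Its current $j_0$ is divergence-free, with $|j_0|=(1+r^2)^{-2}$ and $\omega\cdot j_0=\omega_3|j_0|$. Thus $Z=\frac12|j_0|(e_3-\omega_3\omega)$ satisfies (12), and $|Z|\le\frac12|j_0|$.

For $0\le\tau\le1$ put $j_\tau=j_0+\tau Z$ and
$$\Psi(x,\tau)=\frac{|j_\tau|+\sigma\cdot j_\tau}{\sqrt{2\,(|j_\tau||j_0|+j_\tau\cdot j_0)}}\;\psi_0.$$
This vector lies in the positive eigenspace of $\sigma\cdot j_\tau$ and has squared length $|j_\tau|$. Its current is therefore $j_\tau$. Also $\Psi(x,0)=\psi_0$.

The function $r^2\Psi$ is smooth in $(1/r,\omega,\tau)\in[0,1]\times\mathbb S^2\times[0,1]$. Hence
$$|\partial_\tau\Psi|+r|\nabla_x\partial_\tau\Psi|\le Cr^{-2}\qquad(r\ge1).$$

Now take
$$g=\log(e^2+r^2),\qquad\tau=rg'/g\in[0,1],\qquad\psi=\sqrt g\,\Psi(x,\tau(r)).$$
The field $\tau Z$ is smooth at $0$, so $\psi$ is smooth and has no zeros. Its current $gj_0+rg'Z$ is divergence-free by (12). For $r\ge2$,
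$$|\psi|\asymp r^{-2}\sqrt{\log r},\qquad\frac{|D\psi|}{|\psi|}\le C\Big(r^{-2}+\frac\tau r+|\tau'|\Big)\le\frac C{r\log r}.$$

At each point, $A\mapsto(\sigma\cdot A)\psi/|\psi|$ is an isometry from $\mathbb R^3$ onto the real hyperplane $\{z\in\mathbb C^2:\langle\psi,z\rangle\in\mathbb R\}$. This hyperplane contains $D\psi$. So $D\psi=(\sigma\cdot A)\psi$ for a real field $A$ with $|A|=|D\psi|/|\psi|$. This field is bounded and lies in $L^{3,q}$ for every $q>1$. Finally, $\psi\in H^1$ and $r^2|\psi|\to\infty$. ∎
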